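# One inequality for the large-$N$ regimes of the tensor HCIZ integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Gurau and Lionni classified the large-$N$ limits of the cumulants of the tensor Harish-Chandra–Itzykson–Zuber (HCIZ) integral. They found eight regimes when one tensor is microscopic, and eight when both tensors scale alike. We derive all sixteen from one inequality, using only the Weingarten formula and its standard expansion as outside input. The method also answers a question left open in their paper and gives the normalization for independent scalings of the two tensors.

## 1. Introduction

Let $D\ge2$, let $A,B$ be self-adjoint operators on $(\mathbb C^N)^{\otimes D}$, and let $U$ be a tensor product of $D$ independent Haar unitaries. We study the cumulants $C_n(X)$ of
$$X=\operatorname{Tr}(AUBU^*).$$

**Previous results.** The two main theorems of Collins, Gurau and Lionni [2, Theorems 6 and 7] determine the asymptotics of $C_n(X)$ for a family of scalings with two parameters $(\beta,\epsilon)$. Their proof starts from the asymptotics of the cumulant Weingarten functions [1]. It uses the theory of the Gurau degree of coloured graphs [6], Euler's formula, and two families of auxiliary graphs. It then treats the regimes one by one, through seventeen different rewritings of the exponent of $N$.

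Later work relates particular scalings to tensorial free cumulants [11] and to free multiplicative convolution [12]. I know of no other proof of the classification.

**What is new.**

1. *One inequality replaces the separate estimates.* Up to normalization, each term of $C_n(X)$ has order $N^{-(W+pY+qZ)}$, where $p=\beta+(D-1)\epsilon$ and $q=D\beta$. The numbers $W,Y,Z$ are nonnegative and independent of the parameters, and their sum has a sharp lower bound. The regimes record which of $1,p,q$ are smallest, with the origin as a degenerate case.
2. *A minimum-cut inequality for permutations* (Lemma 3), proved by deleting one point, replaces degree theory and Euler's formula.
3. *Two consequences* follow in Section 4: the melonicity statement conjectured after Lemma 5.4 of [2], and the normalization when $A$ and $B$ have unrelated parameters.

The proof occupies Section 3 and assumes no result of [1] or [2]. The appendix translates the statement into the language of melonic graphs and records three small corrections to [2].

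## 2. The theorem

For $\pi\in S_n$, let $\#\pi$ be its number of cycles, and put $|\pi|=n-\#\pi$. Multiplying $\pi$ by a transposition $(x\,y)$ *joins* two cycles if $x,y$ lie in different cycles, and *splits* a cycle otherwise. This changes $|\pi|$ by $+1$ or $-1$ respectively. The formula $d(\pi,\rho)=|\pi\rho^{-1}|$ defines a bi-invariant metric.

For a family of permutations, let $r(\cdots)$ be $n$ minus the number of orbits of the group they generate. The family is *connected* if $r=n-1$.

The letters $\sigma,\tau$ denote tuples in $S_n^D$. A tuple is *constant* if its entries are all equal. Put
$$d(\sigma,\tau)=\sum_c d(\sigma_c,\tau_c),\qquad L(\tau)=\sum_c|\tau_c|,\qquad P(\tau)=\sum_{c<c'}d(\tau_c,\tau_{c'}).$$
In this notation, the quantities used to state the classification in [2] are
$$
\begin{aligned}
\omega(\tau)&=L(\tau)+P(\tau)-D\,r(\tau), &\Omega(\tau)&=L(\tau)-r(\tau),\\
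2g_c&=|\sigma_c|+|\tau_c|+d(\sigma_c,\tau_c)-2r(\sigma_c,\tau_c),\quad &\Delta&=\sum_c r(\sigma_c,\tau_c)-r(\sigma,\tau),\\
\Box_\sigma&=\Delta-\Omega(\sigma), &\Box_\tau&=\Delta-\Omega(\tau).
\end{aligned}
$$
As in [2], $\tau\preceq\sigma$ means that, for every $c$, we have $g_c=0$ and each cycle of $\tau_c$ is contained in a cycle of $\sigma_c$. The conditions $\omega=0$ and $\Omega=0$ are called *melonic* and *$(D+1)$-melonic* there.

The trace invariants are
$$\operatorname{Tr}_\tau(B)=\sum_{j}\prod_{s=1}^n B_{j^1_s\dots j^D_s,\ j^1_{\tau_1(s)}\dots j^D_{\tau_D(s)}}.$$
A sequence $B=B_N$ has *type* $(\beta,\epsilon)$, with $\beta,\epsilon\ge0$, if for all $n$ and $\tau$ there is a finite limit
$$\operatorname{tr}_\tau(b)=\lim_{N\to\infty}N^{-\beta\sum_c\#\tau_c-\epsilon\sum_{c<c'}\#(\tau_c\tau_{c'}^{-1})}\operatorname{Tr}_\tau(B).$$
Set
$$p=\beta+(D-1)\epsilon,\qquad q=D\beta,\qquad \lambda=\min(1,p,q),\qquad \alpha=D\beta+\tbinom D2\epsilon .$$
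Finally, let $\mathsf M(\nu)$ be the product, over the cycles of $\nu$, of $(-1)^{k-1}\frac1k\binom{2k-2}{k-1}$, where $k$ is the length of the cycle.

**Theorem 1** ([2, Theorems 6 and 7]). *Let $B$ have type $(\beta,\epsilon)$. Let $A$ have type $(0,0)$ (the microscopic case, $m=1$) or type $(\beta,\epsilon)$ (the symmetric case, $m=2$). Put*
$$\delta=m\lambda,\qquad \gamma=D+m(\lambda-\alpha).$$
*Then for every $n\geq 1$,*
$$\lim_{N\to\infty}N^{-\delta}C_n(N^\gamma X)=\sum_{(\sigma,\tau)\text{ leading}}f[\sigma,\tau]\,\operatorname{tr}_\sigma(a)\operatorname{tr}_{\tau^{-1}}(b).\tag{1}$$
*Here $f[\sigma,\tau]$ is the nonzero integer defined in Lemma 2. It equals $\prod_c\mathsf M(\sigma_c\tau_c^{-1})$ when $(\sigma,\tau)$ is connected. The leading pairs form the following nonempty sets.*

| Row | Region | Smallest of $1,p,q$ | Leading pairs, $m=1$ | Leading pairs, $m=2$ |
|---|---|---|---|---|
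| I | $\beta=\epsilon=1/D$ | $1,p,q$ | $\sigma$ connected, $\tau\preceq\sigma$, $\omega(\tau)=\Box_\tau=0$ | $\omega(\sigma)=\omega(\tau)=0$, $\Box_\sigma+\Box_\tau=0$, all $g_c=0$ |
| II | $\beta=1-(D-1)\epsilon>1/D$ | $1,p$ | $\sigma$ connected, $\Omega(\sigma)=0$, $\tau\preceq\sigma$ | $\Delta=0$, all $g_c=0$ |
| III | $0<\beta=\epsilon<1/D$ | $p,q$ | $\sigma=\tau$ connected, $\omega(\sigma)=0$ | same |
| IV | $\epsilon<\beta<1-(D-1)\epsilon$ | $p$ | $\sigma=\tau$ connected, $\Omega(\sigma)=0$ | same |
| V | $\beta<\min(1/D,\epsilon)$ | $q$ | all $\sigma_c,\tau_c$ equal to one $n$-cycle | same |
| VI | $\beta=\epsilon=0$ | $p=q=0$ | $\sigma=\tau$ connected | same |
| VII | $\epsilon>\beta=1/D$ | $1,q$ | $\sigma$ connected, $\tau$ constant, $\tau\preceq\sigma$, $\Box_\tau=0$ | $\sigma=\tau$ constant |
| VIII | $\beta>\max(1/D,\,1-(D-1)\epsilon)$ | $1$ | $\sigma$ connected, $\Omega(\sigma)=0$, $\tau=\mathrm{id}$ | $\sigma=\tau=\mathrm{id}$ |

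For example, the entangled regime V has $(n-1)!$ leading pairs, each with $f=1$. Its limit is therefore $(n-1)!\operatorname{tr}(a^n)\operatorname{tr}(b^n)$.

## 3. Proof

### 3.1. Expanding the cumulant

For a Haar unitary $u\in U(N)$ with $N\ge n$, the Weingarten formula [3] reads
$$\mathbb E\prod_{s=1}^n u_{i_sk_s}\overline{u_{j_sl_s}}=\sum_{\pi,\rho\in S_n}\operatorname{Wg}(\pi\rho^{-1})\prod_s\delta_{i_s,j_{\pi(s)}}\delta_{k_s,l_{\rho(s)}}.$$
A word $(x_1\,y_1)\cdots(x_\ell\,y_\ell)$ in transpositions, written with $x_i<y_i$, is *monotone* if $y_1\le\dots\le y_\ell$. The standard expansion [3, 4] is the absolutely convergent series
$$N^n\operatorname{Wg}(\nu)=\sum_{\substack{w\text{ monotone}\\ \text{with product }\nu}}(-N)^{-\operatorname{length}(w)}=N^{-|\nu|}\bigl(\mathsf M(\nu)+O(N^{-2})\bigr).\tag{2}$$

A *system* for $(\sigma,\tau)$ is a list of monotone words $w_1,\dots,w_D$ with products $\sigma_c\tau_c^{-1}$. It is *connected* if $\sigma$, $\tau$ and the letters of the words together form a connected family. Put
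$$W=d(\sigma,\tau)+2\bigl(n-1-r(\sigma,\tau)\bigr).$$
The next lemma is the part of [1, Theorem 4.1] that we need. The passage to connected words follows [5].

**Lemma 2.** *Let $f[\sigma,\tau]$ be $(-1)^W$ times the number of connected systems of total length $W$. Then*
$$C_n(N^DX)=\sum_{\sigma,\tau}N^{-W}\bigl(f[\sigma,\tau]+O(N^{-2})\bigr)\operatorname{Tr}_\sigma(A)\operatorname{Tr}_{\tau^{-1}}(B).$$
*Moreover $f\ne0$, and $f=\prod_c\mathsf M(\sigma_c\tau_c^{-1})$ when $(\sigma,\tau)$ is connected.*

*Proof.* Apply the Weingarten formula to each factor of $U$. By (2), $\mathbb E(N^DX)^n$ is the sum, over all $\sigma,\tau$ and all systems, of
$$(-N)^{-\text{total length}}\operatorname{Tr}_\sigma(A)\operatorname{Tr}_{\tau^{-1}}(B).$$
Each term factors over the orbits of the group generated by $\sigma$, $\tau$ and the letters. Conversely, monotone words on disjoint sets merge into a monotone word in exactly one way. By the moment–cumulant formula, $C_n(N^DX)$ is therefore the same sum restricted to connected systems.

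Given a system, multiply each $\sigma_c\tau_c^{-1}$ on the left by the successive letters of $w_c$, ending at the identity. If $J$ of all these steps are joins, the total length is $d(\sigma,\tau)+2J$.

Now adjoin the letters to the generators $\sigma,\tau$ in the same order. The permutation being multiplied always lies in the group generated so far. Hence a split leaves the orbits unchanged, while a join merges at most two of them. A connected system thus has $J\ge n-1-r(\sigma,\tau)$, so its length lies in $\{W,W+2,\dots\}$. This proves the expansion.

To attain length $W$, take monotone words of lengths $|\sigma_c\tau_c^{-1}|$, which exist by (2). For one point $y$ in each orbit of $(\sigma,\tau)$ not containing $1$, insert $(1\,y)(1\,y)$ into $w_1$ so that it stays monotone. Thus $f\neq0$.

If $(\sigma,\tau)$ is connected, then every system is connected, and (2) gives the value of $f$. ∎

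### 3.2. A minimum-cut inequality

A *cut* of a graph is a nonempty proper set of vertices. Its weight is the total weight of the edges leaving it.

**Lemma 3.** *Consider a finite graph with edge weights $w_{uv}\ge0$, in which every cut has weight at least $\kappa$. Label its vertices by permutations $\pi_v\in S_n$, at least one of which is the identity. Then*
$$\sum_{\text{edges }uv}w_{uv}\,d(\pi_u,\pi_v)\ge\kappa\,r(\pi).$$

*Proof.* We use induction on $r(\pi)$, the case $r(\pi)=0$ being trivial. Take a point $x$ moved by some label, and delete it from its cycle in every label:
$$\pi'_v=(x\ \,\pi_v(x))\,\pi_v,\qquad\text{with }(x\ x)=\mathrm{id}.$$
The orbit of $x$ breaks into $\{x\}$ and further orbits $O_1,\dots,O_t$, with $t\ge1$. The other orbits are unchanged, so $r(\pi')=r(\pi)-t$.

The sets $S_i=\{v:\pi_v(x)\in O_i\}$ are disjoint and avoid the vertex labelled by the identity. Each $S_i$ is nonempty, since otherwise every $\pi_v$ would preserve $O_i$. So each $S_i$ is a cut.

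For two vertices $u,v$, the permutation $\nu=\pi_u'(\pi_v')^{-1}$ fixes $x$ and preserves every $O_i$, and
$$\pi_u\pi_v^{-1}=(x\ \,\pi_u(x))\;\nu\;(x\ \,\pi_v(x)).$$
Multiply $\nu$ by the two outer factors in turn. The first nontrivial factor, if there is one, is a join, because $\nu$ fixes $x$. A second nontrivial factor is also a join if $u,v$ lie in different sets $S_i$. Otherwise it lowers the length by at most one. In all cases,
$$d(\pi_u,\pi_v)\ge d(\pi'_u,\pi'_v)+\#\{i:S_i\text{ contains exactly one of }u,v\}.\tag{3}$$
Multiply by $w_{uv}$ and sum. By induction, the total is at least $\kappa\,r(\pi')+\kappa t=\kappa\,r(\pi)$. ∎

The deletion map is the canonical projection of [8], known as edge contraction in the theory of coloured graphs. Cuts also govern such sums of distances in random tensor networks [9, 10], where boundary labels are prescribed instead of the number of orbits.

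**Corollary 4.** *The numbers $\omega$, $g_c$, $\Box_\sigma$ and $\Box_\tau$ are nonnegative.*

*Proof.* For $\omega$, apply Lemma 3 to the complete graph labelled $\mathrm{id},\tau_1,\dots,\tau_D$, whose cuts have weight $s(D+1-s)\ge D$. For $g_c$, apply it to the triangle labelled $\mathrm{id},\sigma_c,\tau_c$.

Next, let $E_\pi=\operatorname{Im}(\pi-1)\subset\mathbb R^n$. For any family of permutations, $\sum E_\pi$ is the orthogonal complement of the vectors constant on orbits, so it has dimension $r$. The natural map
$$\bigoplus_c\,(E_{\sigma_c}+E_{\tau_c})/E_{\tau_c}\longrightarrow\sum_c(E_{\sigma_c}+E_{\tau_c})\Big/\sum_cE_{\tau_c}$$
is onto. Its kernel therefore has dimension
$$\sum_c\bigl(r(\sigma_c,\tau_c)-|\tau_c|\bigr)-\bigl(r(\sigma,\tau)-r(\tau)\bigr)=\Box_\tau .$$
The same argument applies to $\Box_\sigma$. ∎

### 3.3. The one inequality

For a function $F$ of a tuple, write $\bar F=F(\tau)$ if $m=1$, and $\bar F=F(\sigma)+F(\tau)$ if $m=2$. Define
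$$Y=\frac{\bar P}{D-1},\qquad Z=\frac{\bar L-Y}{D}.$$
Substituting $\bar P=(D-1)Y$ and $\bar L=Y+DZ$ gives
$$\beta\bar L+\epsilon\bar P=pY+qZ,\qquad Y+Z=\bar r+\frac{\bar\omega}D,\qquad \bar\Omega=\frac{\bar\omega}D+(D-1)Z.\tag{4}$$

**Proposition 5.** *The numbers $W,Y,Z$ are nonnegative, and*
$$W+Y+Z\ge m(n-1),$$
*with equality exactly for the pairs in row I.*

*Proof.* Clearly $W,Y\ge0$. Summing $d(\tau_c,\tau_{c'})\le|\tau_c|+|\tau_{c'}|$ gives $P\le(D-1)L$, so $Z\ge0$.

Adding up the definitions gives
$$G:=2\sum_cg_c+\Box_\sigma+\Box_\tau=d(\sigma,\tau)+r(\sigma)+r(\tau)-2r(\sigma,\tau).\tag{5}$$
With the middle identity in (4), this yields
$$W+Y+Z-m(n-1)=\frac{\bar\omega}D+G+(2-m)\bigl(n-1-r(\sigma)\bigr).\tag{6}$$
(Up to regrouping, this is the decomposition used in [2] at the single point $\beta=\epsilon=1/D$.)

By Corollary 4, all terms on the right of (6), and all summands of $G$, are nonnegative. For $m=2$, their vanishing is row I.

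For $m=1$, the last term vanishes exactly when $\sigma$ is connected. In that case $\Box_\sigma=\sum_c\bigl(r(\sigma_c,\tau_c)-|\sigma_c|\bigr)$. This is zero exactly when every cycle of each $\tau_c$ lies in a cycle of $\sigma_c$. So for connected $\sigma$,
$$\tau\preceq\sigma\iff\Box_\sigma=0\text{ and all }g_c=0,\tag{7}$$
and we again obtain row I. ∎

### 3.4. Reading off the table

The scaling exponent of $\operatorname{Tr}_\tau(B)$ is $n\alpha-\beta L(\tau)-\epsilon P(\tau)$, and it is unchanged by $\tau\mapsto\tau^{-1}$. Lemma 2 and (4) therefore give the finite sum
$$N^{-\delta}C_n(N^\gamma X)=\sum_{\sigma,\tau}N^{-h}\bigl(f[\sigma,\tau]\operatorname{tr}_\sigma(a)\operatorname{tr}_{\tau^{-1}}(b)+o(1)\bigr),$$
where $h=W+pY+qZ-m\lambda(n-1)$. Equivalently,
$$\boxed{\,h=\lambda\bigl(W+Y+Z-m(n-1)\bigr)+(1-\lambda)W+(p-\lambda)Y+(q-\lambda)Z.\,}$$
All four terms are nonnegative. So (1) holds, and the leading pairs are those with $h=0$. They are described by one rule:

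> Take the pairs of row I, and require each of $W,Y,Z$ to vanish if its coefficient ($1$, $p$, $q$ respectively) exceeds $\lambda$. If $\lambda=0$, start from all pairs instead of row I.

The case $\lambda=0$ means $\beta=0$, and occurs only in regions V and VI.

It remains to say what the three vanishing conditions mean.

- $W=0$ means that $\sigma=\tau$ and that this tuple is connected. Then $G=0$ by (5), so row I reduces to $\omega(\sigma)=0$.
- $Y=0$ means that $\tau$ is constant, and also $\sigma$ if $m=2$. Constant tuples have $\omega=0$.
- By (4), $\Omega\ge0$, and the conditions $\bar\omega=Z=0$ together mean $\bar\Omega=0$.

This gives **III** and **VI** ($W=0$), **IV** ($W=Z=0$) and **V** ($W=Y=0$) at once. The pairs of V lie in row I automatically, so it does not matter there whether $\lambda=0$.

**Row II** ($Z=0$). We have $\Delta=\Box_\sigma+\Omega(\sigma)=\Box_\tau+\Omega(\tau)$, with all terms nonnegative. So the conditions on $\omega$, $\Box$ and $Z$ combine into $\Delta=0$. For $m=1$, (7) gives $\Delta=\Omega(\sigma)$.

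**Row VII** ($Y=0$). For $m=1$ this is immediate. For $m=2$ both tuples are constant, so (5) reads $G=2g_1+(D-1)\,d(\sigma_1,\tau_1)$. This vanishes exactly when $\sigma=\tau$.

**Row VIII** ($Y=Z=0$). This is row II with $\bar L=0$. That condition means $\tau=\mathrm{id}$ for $m=1$, and $\sigma=\tau=\mathrm{id}$ for $m=2$. Note that $\mathrm{id}\preceq\sigma$ always holds.

Finally, let $\zeta$ be an $n$-cycle, and put $\eta=(\zeta,\mathrm{id},\dots,\mathrm{id})$ and $\theta=(\zeta,\dots,\zeta)$. Consider the three pairs
$$(\eta,\mathrm{id})\text{ if }m=1\text{ or }(\mathrm{id},\mathrm{id})\text{ if }m=2,\qquad(\eta,\eta),\qquad(\theta,\theta).\tag{8}$$
Their vectors $(W,Y,Z)$ are $m(n-1)$ times the three unit vectors, so at least one of them is always leading. This proves Theorem 1. ∎

## 4. Two consequences

The following statement was conjectured in [2], after Lemma 5.4.

**Corollary 6.** *Every pair in row I for $m=1$ has $\omega(\sigma)=0$. Hence it also lies in row I for $m=2$.*

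*Proof.* Each entry of a tuple occurs in exactly $D$ of the distances that make up $L+P$. The triangle inequality gives
$$(L+P)(\sigma)\le(L+P)(\tau)+D\,d(\sigma,\tau)=D(W+Y+Z)=D(n-1).$$
Since $\sigma$ is connected, $\omega(\sigma)\le0$, and so $\omega(\sigma)=0$. The second claim follows from (7). ∎

**Theorem 7.** *Let $A$ and $B$ have arbitrary types $(\beta_A,\epsilon_A)$ and $(\beta_B,\epsilon_B)$. Put*
$$H=W+\beta_AL(\sigma)+\epsilon_AP(\sigma)+\beta_BL(\tau)+\epsilon_BP(\tau).$$
*Then (1) holds with*
$$\delta=\min\bigl\{\min(1,p_A)+\min(1,p_B),\ q_A+q_B\bigr\},\qquad\gamma=D+\delta-\alpha_A-\alpha_B.$$
*The leading pairs are those with $H=\delta(n-1)$, and they exist for every $n$.*

*Proof.* By Lemma 2, it suffices to show that $\min H=\delta(n-1)$.

Take vertices $o,a_c,b_c$, labelled $\mathrm{id},\sigma_c,\tau_c$. Give the edges $oa_c$, $a_ca_{c'}$, $ob_c$, $b_cb_{c'}$, $a_cb_c$ the weights $\beta_A$, $\epsilon_A$, $\beta_B$, $\epsilon_B$, $1$ respectively. Let $\kappa$ be the least weight of a cut.

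Choose a connected system of length $W$. For each nonempty word $w_c=t_1\cdots t_\ell$, replace the edge $a_cb_c$ by a path of unit-weight edges, with vertex labels $\sigma_c,\ t_1\sigma_c,\ t_2t_1\sigma_c,\dots,\tau_c$. The labels now form a connected family, and the weighted sum of distances is $H$.

A cut of the new graph either separates original vertices and has weight at least $\kappa$, or crosses some path twice. Lemma 3 gives $H\ge\min(2,\kappa)(n-1)$. This bound is attained: either take $\sigma=\tau=\mathrm{id}$, or put $\zeta$ on the side of a minimum cut not containing $o$ and the identity elsewhere.

To compute $\kappa$, consider cuts consisting of $i$ vertices $a_c$ and $j$ vertices $b_c$. Their least weight is
$$\beta_Ai+\epsilon_Ai(D-i)+\beta_Bj+\epsilon_Bj(D-j)+|i-j|.$$
This function is concave on the polygon $1\le i\le D$, $0\le j\le i$. Its values at the corners are $1+p_A$, $p_A+p_B$, $q_A+q_B$ and $D+q_A\ge2$. The case $j\ge i$ is symmetric. Hence $\min(2,\kappa)=\delta$. ∎

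## Appendix. Comparison with the original statement

### A.1. Melonic graphs

The following dictionary is classical [6, 7] and was not used above. We include a proof so that the graphical form of the theorem is also self-contained. It begins with the usual count of short faces.

The graph of $\sigma$ has a white and a black copy of $\{1,\dots,n\}$. For $0\le c\le D$, an edge of colour $c$ joins white $x$ to black $\sigma_c(x)$, where $\sigma_0=\mathrm{id}$. Colour $0$ is called $D+1$ in [2].

An *insertion* cuts an edge and inserts two vertices joined by the other $D$ colours. A graph is *melonic* if it arises from the two-vertex graph by insertions. It is *$(D+1)$-melonic* if, in addition, it stays connected when colour $0$ is erased.

**Lemma 8.** *Let $\sigma$ be connected.*

*(a) Its graph is $(D+1)$-melonic if and only if $\Omega(\sigma)=0$.*

*(b) For $D\ge3$, its graph is melonic if and only if $\omega(\sigma)=0$.*

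Both $\Omega$ and $\omega$ are nonnegative and additive over orbits, so the lemma extends componentwise to all tuples.

*Proof.* (a) An insertion on colour $c\ne0$ adds a new point to a cycle of $\sigma_c$. It changes neither $\Omega$ nor the number of components left after erasing colour $0$. An insertion on colour $0$ increases that number. So the $(D+1)$-melonic graphs are those built by insertions of the first kind, and they have $\Omega=0$.

Conversely, let $\Omega(\sigma)=0$ and $n\ge2$. Each $\sigma_c$ moves at most $2|\sigma_c|$ points, and $2L(\sigma)<2n$. So some point is moved by exactly one $\sigma_c$. Delete it and use induction.

(b) Since $\#(\sigma_c\sigma_{c'}^{-1})$ counts the cycles of colours $c,c'$, the number $\omega$ depends only on the graph and is symmetric in the $D+1$ colours. An insertion raises $L+P$ by $D$ and $r$ by $1$, so it preserves $\omega$. It therefore suffices to show that an insertion can be undone whenever $\omega=0$ and $n\geq2$. We prove by induction a slightly stronger claim: *if $\omega=0$ and $e$ is any edge, then some two vertices are joined by $D$ edges other than $e$.*

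This is clear for $n=1$, so let $n\ge2$. Some two edges are parallel, since otherwise $L+P\ge\binom{D+1}2\frac n2\ge Dn>Dr$. After renaming colours and black vertices, we may assume that $\sigma_0=\mathrm{id}$ and $\sigma_1$ both fix a point $x$.

Delete $x$ as in Lemma 3. Since $\omega=0$, summing (3) forces $\omega=0$ on each $O_i$, and $|S_i|(D+1-|S_i|)=D$. As $S_i$ misses the colours $0$ and $1$, it is a singleton.

The two vertices $x$ are thus joined by $D+1$ branches, one per colour. Each branch is either an edge, or the graph on some $O_i$ with one edge $e_i$ cut open. If the $D$ branches not containing $e$ are edges, we are done. Otherwise apply the induction hypothesis to $(O_i,e_i)$ in one of those branches. ∎

### A.2. Coefficients and accompanying remarks

By Möbius inversion over set partitions, the sum over connected systems in Lemma 2 is $N^{nD}$ times the cumulant Weingarten function of [1]. So our $f$ is the coefficient $f$ of [2]. Its closed form for disconnected pairs, given in [1], plays no part in the classification. The products of traces displayed in [2] for rows VII and VIII follow because trace invariants factor over orbits.

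By (7), the condition $\Box_\tau=0$ in row I for $m=1$ is equivalent to $\Omega(\sigma)=\Omega(\tau)$, as noted in [2].

For $\lambda>0$ and $n\ge2$, the rule of Section 3.4 and the pairs (8) show that the leading set grows strictly with the set of coefficients attaining $\lambda$. Also, row II for $m=1$ is contained in row II for $m=2$, and only the latter contains $(\mathrm{id},\mathrm{id})$. These facts give the "richer than" assertions of the two theorems.

Rows I and II contain both $(\eta,\eta)$ and $(\eta,\mathrm{id})$. They are therefore *prolific* in the sense of [2]: one $\sigma$ admits several $\tau$.

### A.3. Three corrections

1. For $D=2$, "melonic" in rows I and III must be read as $\omega=0$. The tuple $((12)(34),(13)(24))$ has $\omega=0$, but its graph has no parallel edges.

2. In row VIII for $m=2$, the limit is $f[\mathrm{id},\mathrm{id}]\,(\operatorname{tr}a\operatorname{tr}b)^n$. The factor $f[\mathrm{id},\mathrm{id}]$ is missing from the formula for regime S-VIII in [2]. For $n=2$ it equals $D$, since $(12)(12)$ can be any one of the $D$ words.

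3. Row VII for $m=1$ is called prolific in [2], but there $\sigma$ determines $\tau=(\rho,\dots,\rho)$. Indeed, put $V_c=\operatorname{Im}(\sigma_c-\rho)$ for $0\le c\le D$. The dimensions of these spaces add up to $W+Z=n-1$, and their sum contains $\sum_cE_{\sigma_c}$, so the sum is direct. Since $\omega(\sigma)\ge0$, counting dimensions shows that every inclusion $\operatorname{Im}(\sigma_c-\sigma_{c'})\subset V_c\oplus V_{c'}$ is an equality. Intersecting two of these spaces recovers $V_c$ from $\sigma$. Two admissible permutations $\rho,\rho'$ thus satisfy $\operatorname{Im}(\rho-\rho')\subset V_0\cap V_1=0$.
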